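\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\grad}{grad}
\newcommand{\tRic}{\mathring{\Ric}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\scal}{\langle}{\rangle}

\title[Stability of almost Einstein hypersurfaces]{A short proof of the $W^{2,p}$-stability of almost Einstein convex hypersurfaces}
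\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge 3$ and $1<p<\infty$. Gioffr\`e proved that a closed convex hypersurface of $\R^{n+1}$ with bounded second fundamental form is $W^{2,p}$-close to a round sphere when its traceless Ricci tensor is small in $L^p$, with a linear estimate. We give a short direct proof, which uses neither compactness nor linearisation. The only analytic input is the $L^q$ estimate for the Laplacian of the round sphere.
\end{abstract}

\maketitle

\section{Introduction}

A closed hypersurface $\Sigma\subset\R^{n+1}$, $n\ge3$, is Einstein when its traceless Ricci tensor
\[
\tRic=\Ric-\frac Rn\,g
\]
vanishes. By classical work of Thomas \cite{Thomas} and Fialkow \cite{Fialkow}, such a hypersurface is a round sphere if its scalar curvature $R$ is positive. Stability was studied by Roth \cite{Roth} under a pointwise pinching of the Ricci tensor, and by Roth and Scheuer \cite{RS}, who bound the Hausdorff distance from a sphere by a power of an integral deficit. For convex hypersurfaces, Gioffr\`e \cite{GioffreEinstein} obtained a linear estimate in $W^{2,p}$ for every $p\in(1,\infty)$. The purpose of this note is to give a short proof of his theorem. We use the following symbols.
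\begin{center}
\begin{tabular}{ll}
$(\Sph^n,\sigma)$ & the unit sphere of $\R^{n+1}$ with its round metric,\\
$\Vol_n$ & the Hausdorff measure of dimension $n$,\\
$g$, $A$ & the first and second fundamental forms of $\Sigma$,\\
$\id$ & the inclusion of $\Sph^n$ in $\R^{n+1}$.
\end{tabular}
\end{center}
Hypersurfaces are smooth, and \emph{convex} means bounding an open convex set.

\begin{teo}\label{Main}
Let $n\ge3$ and $p\in(1,\infty)$. Let $\Sigma\subset\R^{n+1}$ be a closed convex hypersurface with $\Vol_n(\Sigma)=\Vol_n(\Sph^n)$ and $\norm{A}_\infty\le\Lambda$, and let $c$ be its barycentre. Then there is a smooth diffeomorphism $\psi\colon\Sph^n\to\Sigma$ of the form $\psi(x)=c+\rho(x)x$ such that
\begin{equation}\label{MainEq}
\norm{\psi-\id-c}_{W^{2,p}_\sigma(\Sph^n)}\le C(n,p,\Lambda)\,\norm{\tRic}_{L^p_g(\Sigma)}.
\end{equation}
\end{teo}

The same map also controls the metric.

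\begin{cor}\label{MainCor}
In the situation of Theorem \ref{Main},
\[
\norm{\psi^*g-\sigma}_{W^{1,p}_\sigma(\Sph^n)}\le C(n,p,\Lambda)\,\norm{\tRic}_{L^p_g(\Sigma)}.
\]
\end{cor}

These statements contain Theorem 1.1 and Corollary 1.2 of \cite{GioffreEinstein}. There $\norm{\tRic}_{L^p}$ is also assumed to be small, and the constants may depend on the diameter; neither is needed here. The argument of \cite{GioffreEinstein} goes through harmonic coordinates, an estimate for the Weyl tensor, Cheeger--Gromov compactness, a linearisation at the sphere, and a topological selection of the centre. We use none of these. De Rosa and Gioffr\`e \cite{DRG} later proved two variants, neither of which contains the theorem. One assumes a positive lower bound for $A$ in place of the upper bound. The other drops convexity, but requires $p>n$ and gives an estimate in $W^{2,q}$ with $q<p$.

Our proof consists of three propositions. The first bounds $\rho-1$ and two of its derivatives \emph{pointwise} by $\abs{X-\nu}+\abs{A-g}$, where $X$ is the position vector from the barycentre and $\nu$ is the outer normal. This exact estimate replaces both the compactness argument and the linearisation. The second is a duality inequality, which gives at once the Poincar\'e inequality and an $L^p$ almost-Schur lemma. The third bounds $A-g$ by $\tRic$ in $L^p$. The obstacle here is that $\tRic$ vanishes wherever $A$ has rank one. We observe that $\tRic$ still controls the \emph{product} of $R$ and the traceless part of $A$. The almost-Schur lemma lets us replace $R$ by its mean, and the total Gauss curvature keeps this mean away from zero. The theorem follows because $X-\nu$ has mean zero and differential $g-A$.

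Several ingredients have precedents. The duality argument is that of De Lellis and Topping \cite{DLT}, whose $L^p$ form is written out in \cite[Section 6]{RS}; we transplant the test vector field from the round sphere by the Piola transform. Proposition \ref{Dual} is a form of the inequality of Ne\v{c}as \cite{Necas}, and versions of it are proved by localisation in \cite{Perez,GioffreUmbilical,GioffreEinstein}. The factorisation \eqref{Factor} is classical, and the eigenvalues of $\Ric$ and $A$ are compared in this spirit in \cite{DRG} for uniformly convex hypersurfaces. The field $X-\nu$ comes from the textbook proof that umbilical hypersurfaces are spheres. A local analogue of it, and the centring at the barycentre, appear within the compactness arguments of \cite{DRG}.

\subsection*{Notations and preliminary theorems}

From now on $\Sigma=\partial U$ is as in Theorem \ref{Main}, translated so that $c=0$. The letter $C$ denotes positive constants depending only on $n$, $p$ and $\Lambda$. We also write:
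\begin{center}
\begin{tabular}{ll}
$X$, $\nu$ & the position vector and the outer unit normal of $\Sigma$,\\
$k_1\le\dots\le k_n$ & the principal curvatures, which lie in $[0,\Lambda]$,\\
$H$, $K$ & their sum and their product,\\
$\nabla$, $D$ & the Levi-Civita connections of $g$ and of $\sigma$,\\
$\overline u$, $\norm{u}_p$ & the mean and the $L^p$ norm of $u$ on $(\Sigma,g)$.
\end{tabular}
\end{center}

\subsubsection*{Geometric quantities}
We identify $A$ with the endomorphism $d\nu$ of $T\Sigma$. By the Gauss equation, $\Ric$ has the eigenvalues
\begin{equation}\label{Gauss}
r_i=k_i(H-k_i),\qquad\text{and so}\qquad R=\sum_{i\ne j}k_ik_j .
\end{equation}
The contracted Bianchi identity $\divv_g\Ric=\frac12\,dR$ is equivalent to
\begin{equation}\label{Bianchi}
dR=\frac{2n}{n-2}\,\divv_g\tRic .
\end{equation}
See \cite{GHL} for both facts. The Gauss map of a closed convex hypersurface has Jacobian $K$ and degree one. Hence $\int_\Sigma K\,dV_g=\Vol_n(\Sph^n)$, and our normalisation of the volume gives
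\begin{equation}\label{Total}
\overline K=1 .
\end{equation}
Finally, we set $w:=X-\nu$. We have $\overline X=0$ by the choice of origin and $\overline\nu=0$ by the divergence theorem. Also $dw(\xi)=\xi-A\xi$ for $\xi\in T\Sigma$. Therefore
\begin{equation}\label{w}
\overline w=0,\qquad \abs{dw}_g=\abs{A-g}.
\end{equation}

\subsubsection*{The Poisson equation on the sphere}
We need the standard Calder\'on--Zygmund estimate, and only for the round metric (see \cite[Chapter 4]{Aubin} and \cite[Theorem 9.11]{GT}).

\begin{teo}\label{CZ}
Let $q\in(1,\infty)$, and let $h\in C^\infty(\Sph^n)$ satisfy $\int h\,dV_\sigma=0$. Then there is $v\in C^\infty(\Sph^n)$ with $\Delta_\sigma v=h$ and $\norm{v}_{W^{2,q}_\sigma}\le C(n,q)\norm{h}_{L^q_\sigma}$.
\end{teo}

\subsubsection*{Radial parametrization}
If $\psi(x)=\rho(x)x$, $\rho>0$, is a diffeomorphism of $\Sph^n$ onto $\Sigma$, we use it to regard functions and tensors on $\Sigma$ as defined on $\Sph^n$. Since $d\psi(\xi)=d\rho(\xi)x+\rho\xi$, we then have
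\begin{equation}\label{Metric}
g=\rho^2\sigma+d\rho\otimes d\rho,\qquad dV_g=J\,dV_\sigma,\qquad J:=\rho^{n-1}\sqrt{\rho^2+\abs{D\rho}^2}.
\end{equation}

\section{Proof of the main theorem}

The three propositions announced above are the following.

\begin{prop}\label{Radial}
There is a smooth diffeomorphism $\psi\colon\Sph^n\to\Sigma$ of the form $\psi(x)=\rho(x)x$, with $C^{-1}\le\rho\le C$, such that at every point
\begin{equation}\label{RadialEq}
\abs{\rho-1}+\abs{D\rho}+\abs{D^2\rho}\le C\bigl(\abs{w}+\abs{A-g}\bigr).
\end{equation}
In particular $\abs{D\rho}+\abs{D^2\rho}\le C$.
\end{prop}

By \eqref{Metric} it follows that $C^{-1}\sigma\le g\le C\sigma$. Thus pointwise and Lebesgue norms taken with respect to $g$ and to $\sigma$ agree up to a factor $C$.

\begin{prop}\label{Dual}
Let $u$ be a function, $\alpha$ a $1$-form and $T$ a symmetric $2$-tensor on $\Sigma$, all smooth. If $du=\alpha+\divv_gT$, then
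\[
\norm{u-\overline u}_p\le C\bigl(\norm{\alpha}_p+\norm{T}_p\bigr).
\]
\end{prop}

\begin{prop}\label{Curvature}
We have $\norm{A-g}_p\le C\norm{\tRic}_p$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{Main} and Corollary \ref{MainCor}]
Apply Proposition \ref{Dual} to each component $u$ of $w$, with $\alpha=du$ and $T=0$. By \eqref{w}, this gives $\norm{w}_p\le C\norm{A-g}_p$. Taking $L^p$ norms in \eqref{RadialEq} and using Proposition \ref{Curvature}, we obtain
\[
\norm{\rho-1}_{W^{2,p}_\sigma(\Sph^n)}\le C\norm{A-g}_p\le C\norm{\tRic}_p .
\]
Since $\psi(x)-x=(\rho(x)-1)x$, this proves the theorem. The corollary follows as well, because $g-\sigma=(\rho^2-1)\sigma+d\rho\otimes d\rho$ and both $\rho$ and $\abs{D\rho}$ are at most $C$.
\end{proof}

\section{Proof of the propositions}

\subsection{Proof of Proposition \ref{Radial}}

We first show that
\begin{equation}\label{Annulus}
\Lambda^{-1}\le\scal{X,\nu}\le\abs X\le C\qquad\text{on }\Sigma .
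\end{equation}
The lower bound can be deduced from Blaschke's rolling theorem \cite{Blaschke}, but there is a quick direct argument. Fix $y\in\Sigma$, and put $e=\nu(y)$ and $t=\scal{y,e}$. By convexity, $\scal{X,e}$ equals its maximum $t$ wherever $\nu=e$, and equals its minimum wherever $\nu=-e$. Also $t\ge0$, since $\overline X=0$. Suppose that $t<\Lambda^{-1}$, and consider
\[
F:=\scal{X-t\nu,\,e},\qquad dF(\xi)=\scal{\xi-tA\xi,\,e}.
\]
The map $\xi\mapsto\xi-tA\xi$ is an automorphism of each tangent space, so the critical points of $F$ are exactly the points where $\nu=\pm e$. Now $F$ vanishes on $\{\nu=e\}$ and is constant on $\{\nu=-e\}$, so it has at most one nonzero critical value. On the other hand, $F$ has mean zero, and it is not constant because the Gauss map is onto. So its maximum is positive and its minimum is negative, a contradiction. Hence $t\ge\Lambda^{-1}$.

As $U$ is the intersection of its open supporting half-spaces, it contains the open ball of radius $\Lambda^{-1}$ about $0$. Let $P$ be a hyperplane through $0$ and $y$. Then $P\cap(U\cup\Sigma)$ contains a cone of height $\abs y$ over an $(n-1)$-dimensional ball of radius $\Lambda^{-1}$. This cone is covered by the orthogonal projection of $\Sigma$ onto $P$, so its $n$-dimensional volume is at most $\Vol_n(\Sigma)=\Vol_n(\Sph^n)$. Thus $\abs y\le C(n)\Lambda^{n-1}$, and \eqref{Annulus} is proved.

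Every ray from $0$ meets $\Sigma$ exactly once, and by \eqref{Annulus} it does so transversally. This defines the smooth diffeomorphism $\psi(x)=\rho(x)x$, with $\Lambda^{-1}\le\rho\le C$. In particular $\abs w\le C$, and
\[
\abs{\rho-1}=\bigl\lvert\,\abs X-\abs\nu\,\bigr\rvert\le\abs w .
\]
For $\xi\in T_x\Sph^n$, the vector $d\rho(\xi)x+\rho\xi$ is orthogonal to $\nu$. Moreover $\scal{\xi,\nu}=-\scal{\xi,w}$, because $w=\rho x-\nu$. Hence $d\rho(\xi)\scal{x,\nu}=\rho\scal{\xi,w}$, that is,
\begin{equation}\label{Gradient}
\grad_\sigma\rho=a\,\bigl(w-\scal{w,x}x\bigr),\qquad a:=\frac{\rho^2}{\scal{X,\nu}} .
\end{equation}
By \eqref{Annulus} we have $0<a\le C$. So $\abs{D\rho}\le C\abs w\le C$, and therefore $\abs{D\psi}\le C$. The chain rule now gives $\abs{D\nu}\le C$ and, by \eqref{w}, $\abs{Dw}\le C\abs{A-g}$. Using \eqref{Annulus} again, we get $\abs{Da}\le C$. Differentiating \eqref{Gradient}, we conclude that
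\[
\abs{D^2\rho}\le C\bigl(\abs w+\abs{Dw}\bigr)\le C\bigl(\abs w+\abs{A-g}\bigr).
\]
This proves \eqref{RadialEq}, whose right-hand side is at most $C$. \qed

\subsection{Proof of Proposition \ref{Dual}}

Let $q=p/(p-1)$, and let $\eta\in C^\infty(\Sigma)$ satisfy $\norm{\eta}_q\le1$. By Proposition \ref{Radial} and \eqref{Metric}, the quantities $J$, $J^{-1}$, $\abs{DJ}$ and $\abs{Dg}$ are at most $C$. The function $J(\eta-\overline\eta)$ has integral zero with respect to $dV_\sigma$, so Theorem \ref{CZ} provides $v$ with
\[
\Delta_\sigma v=J(\eta-\overline\eta),\qquad\norm{v}_{W^{2,q}_\sigma}\le C .
\]
Set $Y:=J^{-1}\grad_\sigma v$. Since $dV_g=J\,dV_\sigma$,
\[
\divv_gY=J^{-1}\divv_\sigma(JY)=\eta-\overline\eta .
\]
The tensor $\nabla-D$ has components $\frac12g^{kl}(D_ig_{jl}+D_jg_{il}-D_lg_{ij})$, so its norm is at most $C$. It follows that $\abs Y+\abs{\nabla Y}\le C(\abs{Dv}+\abs{D^2v})$, and hence $\norm Y_q+\norm{\nabla Y}_q\le C$. Two integrations by parts and H\"older's inequality give
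\begin{align*}
\int_\Sigma(u-\overline u)\,\eta\,dV_g
&=\int_\Sigma u\,\divv_gY\,dV_g=-\int_\Sigma du(Y)\,dV_g\\
&=\int_\Sigma\bigl(T_{ij}\nabla^iY^j-\alpha(Y)\bigr)\,dV_g
\le C\bigl(\norm T_p+\norm\alpha_p\bigr).
\end{align*}
We conclude by taking the supremum over $\eta$. \qed

\subsection{Proof of Proposition \ref{Curvature}}

By \eqref{Gauss}, we can define $\kappa\colon\Sigma\to[0,\Lambda]$ by $R=n(n-1)\kappa^2$. We use the following pointwise inequalities, which are checked in the last section.

\begin{lemma}\label{Algebra}
At every point $K\le\Lambda^{n-2}\kappa^2$. Moreover, for every $\mu\in[0,\Lambda]$ and every $i$,
\begin{equation}\label{AlgebraEq}
\mu^2\abs{k_i-\mu}\le2\Lambda\bigl(\abs{\tRic}+\abs{\kappa^2-\mu^2}\bigr).
\end{equation}
\end{lemma}

Let $\mu\in[0,\Lambda]$ be the number for which $\mu^2$ is the mean of $\kappa^2$. The Bianchi identity \eqref{Bianchi} and Proposition \ref{Dual}, applied to $u=R$ with $\alpha=0$, yield
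\[
\norm{\kappa^2-\mu^2}_p\le C\norm{\tRic}_p .
\]
Averaging the first inequality of the lemma and using \eqref{Total}, we find $\mu^2\ge\Lambda^{2-n}$. We may therefore divide \eqref{AlgebraEq} by $\mu^2$ and take $L^p$ norms, obtaining
\begin{equation}\label{Mu}
\norm{A-\mu g}_p\le C\norm{\tRic}_p .
\end{equation}
It remains to compare $\mu$ with $1$. Changing one factor of $K$ at a time shows that $\abs{\mu^n-K}\le\Lambda^{n-1}\sum_i\abs{k_i-\mu}$. So by \eqref{Total} and H\"older's inequality,
\[
\abs{\mu-1}\le\abs{\mu^n-1}=\abs{\mu^n-\overline K}\le C\norm{A-\mu g}_p .
\]
Together with \eqref{Mu}, this proves the proposition. \qed

\section{Proof of the computational lemma}

\begin{proof}[Proof of Lemma \ref{Algebra}]
By \eqref{Gauss}, $\kappa^2$ is the average of the products $k_ik_j$ with $i\ne j$. As the $k_i$ are nonnegative,
\[
k_1k_2\le\kappa^2\le k_{n-1}k_n .
\]
This implies $K\le\Lambda^{n-2}\kappa^2$, and also $k_1\le\kappa\le k_n$ and $\kappa^2\le\Lambda k_{n-1}$. Since $n\ge3$, \eqref{Gauss} gives
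\begin{equation}\label{Factor}
r_n-r_1=(k_n-k_1)(k_2+\dots+k_{n-1})\ge(k_n-k_1)\,k_{n-1}.
\end{equation}
The left-hand side is a difference of two eigenvalues of $\tRic$. Therefore
\[
\kappa^2(k_n-k_1)\le2\Lambda\abs{\tRic}.
\]
Finally, $\abs{k_i-\kappa}\le k_n-k_1\le\Lambda$ and $\mu\abs{\kappa-\mu}\le\abs{\kappa^2-\mu^2}$, so
\begin{align*}
\mu^2\abs{k_i-\mu}&\le\mu^2(k_n-k_1)+\mu^2\abs{\kappa-\mu}\\
&\le\kappa^2(k_n-k_1)+\Lambda\abs{\kappa^2-\mu^2}+\mu\abs{\kappa^2-\mu^2}\\
&\le2\Lambda\bigl(\abs{\tRic}+\abs{\kappa^2-\mu^2}\bigr).\qedhere
\end{align*}
\end{proof}

\end{document}
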